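\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\res{\mathfrak{r}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{From averaging to eddy diffusion in self-similar cellular flows -- an exactly solvable transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a diffusion advected by a strong planar incompressible flow with cells of all sizes. For a family of random flows with Hurst exponent $\gamma\in[1/2,1)$, we find the growth exponent of the exit time jointly in the size of the domain and the strength of the flow. If $\gamma<(\sqrt5-1)/2$, averaging gives way to eddy diffusion at a scale whose exponent we compute. Above this threshold averaging governs all scales, and the eddy diffusion law is replaced by a different explicit one.
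\end{abstract}

\section{Introduction}

Fix a bounded smooth domain $D\subset\R^2$ and let $D_R=z+RD$. We study the Dirichlet problem
\begin{equation}\label{pde}
\frac12\Delta u^{\eps,R}+\frac1\eps v\cdot\nabla u^{\eps,R}=-f\Big(\frac{x-z}{R}\Big)\ \text{ in }D_R,\qquad u^{\eps,R}|_{\partial D_R}=0,
\end{equation}
where $f$ is continuous and positive on $\overline D$, and
\[
v=\nabla^\perp H=(-\partial_2H,\partial_1H),\qquad H(x_1,x_2)=F_1(x_1)-F_2(x_2).
\]
The choice $F_1=F_2=\cos$ gives the usual cellular flow, turned by $45^\circ$. Our profiles $F_1,F_2$ oscillate on every scale, so that cells of all sizes are nested inside one another.

The profiles are made of \emph{ramps}. Fix $p\in(0,1]$. A ramp of height $A$ is a random function with derivative $\pm1$ that goes from $0$ to $A$. To build it, start with a straight line from $0$ to $A$, called the \emph{spine}, and take a Poisson set of points $(y,s)$ with intensity
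\begin{equation}\label{intensity}
p\,s^{-2}\,dy\,ds\qquad\text{on }\{1<s<y<A\}.
\end{equation}
For each point, cut the spine at height $y$ and insert a \emph{dip} of depth $s$. A dip consists of two new independent ramps of height $s$. The first is run backwards and leads from $y$ down to $y-s$, and the second leads back up. The recursion terminates almost surely, and it also makes sense for $A=\infty$. Each $F_i$ consists of two infinite ramps issuing from the origin in opposite directions, and the four ramps are independent.

We will see that $F_i$ oscillates by about $\ell^\gamma$ over a distance $\ell\ge1$, where
\[
2p\gamma^2=1-\gamma .
\]
Thus the Hurst exponent $\gamma$ takes every value in $[1/2,1)$. For $p=1$ the construction is Williams' decomposition of Brownian paths, and $v$ is a Manhattan flow, that is, a grid of one-way streets of random widths. Smaller values of $p$ are obtained by erasing each dip with probability $1-p$.

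Two descriptions of \eqref{pde} compete. When $\eps\downarrow0$ with $R$ fixed, the solution becomes constant along streamlines and is governed by a diffusion on the Reeb graph of $H$ \cite{FW}. When $R\uparrow\infty$ with $\eps$ fixed, individual streamlines should be forgotten. For periodic cellular flows the second description is homogenization. The two regimes were studied together in \cite{IKNR}. Hairer, Koralov and Pajor-Gyulai \cite{HKP} placed the transition at $R\sim\eps^{-1/4}$ and identified the limiting process there, and shorter times were treated in \cite{HIKNP}.

A flow with a positive Hurst exponent does not homogenize. Renormalization group arguments \cite{BG} predict instead an eddy diffusivity $R^\gamma/\eps$ at scale $R$, so that $u^{\eps,R}$ should be of order $\eps R^{2-\gamma}$. Armstrong, Bou-Rabee and Kuusi \cite{ABK} proved this for a large class of self-similar flows with sufficiently small $\gamma$. For the Manhattan lattice the prediction is due to Redner \cite{Red}; see \cite{LTV} for superdiffusive bounds and \cite{BP} for transience. These works do not say at which scale averaging ceases to hold in a flow with many scales, or whether it ceases at all. We answer both questions for the flows above.

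Consider the process
\[
dX^{x,\eps}_t=\frac1\eps v(X^{x,\eps}_t)\,dt+dW_t,\qquad X_0^{x,\eps}=x,
\]
and let $\tau^{x,\eps,R}$ be its exit time from $D_R$. The symbols $\P$ and $\E$ refer to the Brownian motion $W$, with the flow fixed. Define $\theta>0$ by
\begin{equation}\label{theta}
\theta(\theta+\gamma)=2(1-\gamma),\qquad\text{that is,}\qquad\theta=\tfrac12\big(\sqrt{\gamma^2-8\gamma+8}-\gamma\big).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $p\in(0,1]$. For almost every flow and every $\delta>0$ there is $R_0$ such that
\begin{equation}\label{mainbound}
R^{-\delta}\le\frac{\E\tau^{x,\eps,R}}{R^{2-\theta}+\eps R^{2-\gamma}}\le R^{\delta}
\end{equation}
whenever $R\ge R_0$, $|z|\le R^{1/\delta}$ and $\eps\in(0,1]$. The upper bound holds for all $x\in D_R$, and the lower bound for all $x\in D_R$ outside a set of area at most $\delta R^2$. If $\eps\ge R^{\gamma-\theta}$, the lower bound holds for all $x\in D_R$ at distance at least $\delta R$ from $\partial D_R$.
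\end{theorem}

The two terms in \eqref{mainbound} have a simple meaning. A cell of size $R$ carries a flux $R^\gamma/\eps$. Its streamlines have length $R^{\theta+\gamma}$, so the diffusive conductance across them is $R^\theta$. To leave the cell, a particle must both cross the streamlines and be carried along them. The two resistances add, and the exit time is their sum multiplied by the area $R^2$.

Which term dominates at large scales depends on the sign of $\theta-\gamma$. By \eqref{theta},
\[
\theta>\gamma\quad\Longleftrightarrow\quad\gamma<\gamma_c:=\frac{\sqrt5-1}{2}\quad\Longleftrightarrow\quad p>\frac12 .
\]
In terms of the PDE this gives the following picture.

\begin{theorem}\label{pdethm}
Let $z=0$ and $\eps=R^{-\nu}$, where $\nu\ge0$. For almost every flow, $\log u^{\eps,R}(Rx)/\log R$ converges in measure on $D$ as $R\uparrow\infty$. The limit is as follows.
\begin{enumerate}
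\item (Averaging at all scales) If $\gamma\ge\gamma_c$, it equals $2-\theta$ for every $\nu$.
\item (Averaging regime) If $\gamma<\gamma_c$ and $\nu\ge\theta-\gamma$, it equals $2-\theta$.
\item (Eddy diffusion regime) If $\gamma<\gamma_c$ and $\nu\le\theta-\gamma$, it equals $2-\gamma-\nu$, and the convergence is locally uniform.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\gamma<\gamma_c$ the transition takes place at $R=\eps^{-1/(\theta-\gamma)+o(1)}$. For the Manhattan flow this scale is $\eps^{-(3+\sqrt{17})/2}$, and below it the exit time exponent is $(9-\sqrt{17})/4$. The exponent of the transition scale diverges as $\gamma\uparrow\gamma_c$.
\end{remark}

\begin{remark}
For $\gamma>\gamma_c$ the eddy diffusion law fails even when $\eps=1$, and strengthening the flow has no effect on the exponent. At fixed $\eps$ the exit time exponent is $2-\min(\gamma,\theta)$. It is smallest at $\gamma_c$ and returns to the diffusive value $2$ as $\gamma\uparrow1$. We know of no other family of flows for which the threshold, or the exponent beyond it, has been computed.
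\end{remark}

\begin{remark}
Unlike \cite{HKP}, we obtain exponents and not a limiting process. The values of $\theta$ and $\gamma_c$ belong to our family, and we make no claim about them for isotropic Gaussian flows. The analytic part of the proof, Theorem~\ref{osc}, applies to any stream function.
\end{remark}

Several ingredients have a history. Comparing transport along a streamline with diffusion across it is the basic heuristic of \cite{Isi}. The energy used in Section~\ref{secosc} is a discrete form of the one in the variational principles of \cite{FP}, and Lemma~\ref{young} is a version of Young's estimate \cite{You}. First integrals serve as test functions as in \cite{BHN}. For $p=1$, the length exponent $\theta+\gamma=(1+\sqrt{17})/4$ was found by Pete \cite{Pete}, who computed the mean length of the contours of corner percolation by a different recursion. The description of a contour by two climbers also appears there. The count of levels in the proof of Theorem~\ref{geom} resembles an argument in \cite{ABP}.

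In Section~\ref{secgeom} we determine the geometry of the streamlines. In Section~\ref{secosc} we turn it into a bound on the oscillation of solutions, by showing that a solution which dissipates too little must have level lines that follow streamlines. Theorems~\ref{main} and~\ref{pdethm} are proved in Section~\ref{secproofs}.

\section{Geometry of the streamlines}\label{secgeom}

In this section probability refers to the flow, and $\mathbb E$ and $\|\cdot\|_q$ denote the corresponding expectation and norms. We work in the window $[-R^{N_0},R^{N_0}]^2$, where $N_0\ge3$ is fixed, and all heights are bounded by a fixed power of $R$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(R^{-q})$ for every $q$. We write $X\prec Y$ if $X\le R^\eta Y$ w.o.p.\ for every $\eta>0$, uniformly in the parameters, and $X\approx Y$ if $X\prec Y\prec X$. Polynomially many such bounds hold simultaneously. The symbol $\asymp$ means equality up to constant factors.

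Put $\sigma=1/\gamma$ and $\alpha=1+\theta/\gamma$. Then
\begin{equation}\label{roots}
\sigma(\sigma-1)=2p,\qquad\alpha(\alpha-1)=4p,\qquad1<\sigma\le2,\qquad1<\alpha<3,\qquad\theta<\min(1,2\gamma).
\end{equation}
Let $\cD_\ell$ be the set of closed dyadic squares of side $\ell$. For a square $P$, let $kP$ be the concentric square that is $k$ times larger.

\begin{definition}
Let $M$ be a power of two. A square $P\in\cD_L$ is \emph{$(M,\vartheta)$-regular} if $|H(x)-H(y)|\le M|x-y|^\gamma$ on $3P$ and if, in the case $L\ge M$, there are weights $\rho(P')\ge0$, $P'\in\cD_{L/M}$, with the following properties.
\begin{enumerate}
\item $\sum\rho(P')^2\le M^{-\vartheta}$.
\item Every path in $2P$ of diameter at least $L/4$, along which $H$ oscillates by at most $L^\gamma M^{-8}$, meets squares of total weight at least one.
\end{enumerate}
\end{definition}

The weights bound the discrete conformal modulus of the approximate streamlines. The two parts of the next theorem say that the conductance across streamlines has exponent at least $\theta$ and at most $\theta$.

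\begin{theorem}\label{geom}
Let $\vartheta<\theta$ and $\delta\in(0,1/2)$, and let $M\asymp R^\delta$ be a power of two. W.o.p.\ the following statements hold.
\begin{enumerate}
\item[(a)] All dyadic squares in the window of side at most $R^2$ are $(M,\vartheta)$-regular.
\item[(b)] For every $D_R$ in the window there is a Lipschitz function $\phi$ with values in $[0,1]$ such that $v\cdot\nabla\phi=0$, $\phi=0$ outside $D_R$, $\phi=1$ on $D_R$ except for a set of area $\delta R^2$, and $\int|\nabla\phi|^2\le R^{\theta+3\delta}$.
\end{enumerate}
\end{theorem}

We begin with the structure of a single ramp. Its \emph{passage} from $y_0$ to $y_1>y_0$ is the piece that ends at the first visit to $y_1$ and starts at the preceding visit to $y_0$. To \emph{prune} at $\kappa\ge1$ is to erase the dips of all generations whose depth is less than $\kappa$. By \eqref{intensity}, a ramp of height $A$ pruned at $\kappa$ is a ramp of height $A/\kappa$ magnified by $\kappa$.

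The turning points that survive pruning cut the original function into \emph{$\kappa$-slopes}. We always read a slope from its lower end. A product of a $\kappa$-slope of $F_1$ and a $\kappa$-slope of $F_2$ is a \emph{$\kappa$-cell}, and its corners are \emph{$\kappa$-vertices}. Finally, a \emph{$\kappa$-ramp} is defined like a ramp, with the extra restriction $s<\kappa$ in \eqref{intensity}. A $\kappa$-ramp of height at most $\kappa$ is a ramp.

\begin{lemma}\label{markov}
(a) A passage of a ramp is a ramp, and a passage of a $\kappa$-ramp is a $\kappa$-ramp.

(b) The $\kappa$-slopes of a ramp of height $A\ge\kappa$ have height at least $\kappa$. Given the pruned function, they are independent $\kappa$-ramps.
\end{lemma}

\begin{proof}
(a) Condition on the dips of all generations whose range contains $y_0$. The ramps of the recursion that contain the start of the passage are all run forwards, since otherwise the function would return to $y_0$. The passage follows the spine of the innermost one to its top, then the spine of its parent, and so on. These pieces of spines cover $[y_0,y_1]$ once, and they belong to ramps that start at or below $y_0$. The conditioning leaves on them a Poisson set of dips, with the restriction $s<y-y_0$. This is the definition of a ramp of height $y_1-y_0$. The same argument applies to $\kappa$-ramps.

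(b) A slope starts at the foot of a ramp of height at least $\kappa$, whose dips of depth at least $\kappa$ are attached more than $\kappa$ above the foot. The slope follows this spine, and possibly those of its ancestors, until the next turning point. On the ancestors' spines the restriction $s<y$ is implied by $s<\kappa$. Hence the shallow dips on the slope have the stated law.
\end{proof}

\begin{lemma}\label{reg}
Let $T$ be the duration of a ramp of height $A\ge\kappa\ge1$.
\begin{enumerate}
\item[(a)] $\mathbb ET\asymp A^\sigma$, $\|T\|_q\le C_qA^\sigma$ for all $q$, and $T\approx A^\sigma$.
\item[(b)] All $\kappa$-slopes have height $\approx\kappa$ and duration $\approx\kappa^\sigma$. Consequently $|H(x)-H(y)|\prec|x-y|^\gamma$, simultaneously for all $x,y$ in the window.
\item[(c)] The number of $\kappa$-slopes whose range meets a given interval of length $\kappa$ is $\prec A/\kappa$.
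\item[(d)] Let $\delta>0$ and $R^\delta\le\Lambda\le\kappa$. W.o.p., for every $\kappa$-cell and every interval $I$ of length $\kappa\Lambda^{-6}$, the cell contains at most $\log^2R$ of the $(\kappa/\Lambda)$-vertices at which $H\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m_k(A)=\mathbb ET^k$. The construction gives
\begin{equation}\label{m1}
m_1(A)=A+2p\int_1^A\frac{A-s}{s^2}\,m_1(s)\,ds .
\end{equation}
Thus $A^2m_1''=2pm_1$ and $m_1(1)=m_1'(1)=1$, so $m_1\asymp A^\sigma$. For $k\ge2$, induction on $k$ and the formula for the cumulants of a Poisson sum give \eqref{m1} for $m_k$, with the first term replaced by $O(A^{k\sigma})$. Since $2p<k\sigma(k\sigma-1)$, we get $m_k=O(A^{k\sigma})$. To see that these moments are finite, first stop the recursion after finitely many generations.

By the Paley--Zygmund inequality, $T\ge cA^\sigma$ with probability at least $c$. If $A\ge R^\eta$, the spine carries w.o.p.\ at least $R^{\eta/2}$ independent dips of depth at least $AR^{-\eta}$. Hence $T\ge c(AR^{-\eta})^\sigma$ w.o.p. This bound is trivial if $A<R^\eta$.

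(b) A slope of height at least $2\zeta$ contains the passage over some interval $[j\zeta,(j+1)\zeta]$ of one of the ramps of the recursion. The expected number of such passages is polynomial in $R$. For $\zeta\ge4\kappa$, each has probability at most $e^{-c\zeta/\kappa}$ of containing no dip of depth at least $\kappa$. This bounds the heights. Given its height, a slope is a ramp with some dips erased, and it begins with a ramp of height $\kappa$. So the bounds on durations follow from (a).

If $\kappa^\sigma\ge R^\eta|t-t'|$, then w.o.p.\ the interval $[t,t']$ meets at most two $\kappa$-slopes. Using this for all dyadic $\kappa\ge1$, and $|F_i'|=1$ at distances below one, we obtain the H\"older bound.

(c) Consider a three-dimensional Bessel process run from $0$ until it hits $A$. Its excursions below the running maximum, indexed by level $y$ and depth $s$, are Poisson with intensity $s^{-2}dy\,ds$ on $\{s<y\}$. By Williams' decomposition and time reversal \cite[Ch.~VII and XII]{RY}, each consists of two independent copies of the same process, stopped at height $s$ and issuing from the bottom of the excursion. Up to a time change, a ramp is therefore this process with some dips erased.

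Each slope counted in (c) crosses one of boundedly many intervals of length $\kappa/2$. The number of crossings of such an interval by the Bessel process is dominated by a geometric variable of mean $O(A/\kappa)$. Erasing dips does not increase it.

(d) Condition on the profiles pruned at $\kappa$ and on $F_2$. It suffices to treat polynomially many fixed intervals $I$ of twice the length. By (a) and (b), each side of the cell contains $\prec\Lambda^2$ of the $(\kappa/\Lambda)$-slopes. So there is a set $S$ of measure $\prec\kappa\Lambda^{-4}$ which contains the value of $F_1$ at every relevant vertex.

Reveal the spines of $F_1$ in the cell one by one. On each, the dips of depth at least $\kappa/\Lambda$ with top or bottom in $S$ form a Poisson set of mean at most $2|S|\Lambda/\kappa\prec\Lambda^{-3}$. There are $\prec\Lambda^2$ spines to reveal. Outside a negligible event, the total number of such dips is thus dominated by a Poisson variable of mean one. It follows that w.o.p.\ the relevant vertices lie on at most $\log R$ vertical lines. By symmetry they lie on at most $\log R$ horizontal lines.
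\end{proof}

We turn to the level lines. Let $F_1,F_2$ be, for the moment, independent ramps of the same height $A$. We call them a \emph{matched pair}. Almost surely the set $\{F_1(x_1)=F_2(x_2)\}$ contains a polygonal arc joining the two corners of their rectangle that lie in it. We call this arc the \emph{main line}.

To construct it, let two climbers ascend the two spines at equal speed. Suppose that one of them reaches a dip $(y,s)$. Each half of the dip forms a matched pair with the other climber's passage from $y-s$ to $y$. The climbers descend along the main line of the first pair, ascend along that of the second, and continue. This defines the arc by induction on the number of dips.

Let $Y$ be the total variation of $F_1$ along the main line, which is its length divided by $\sqrt2$. By Lemma~\ref{markov}(a), $n(A)=\mathbb EY$ satisfies \eqref{m1} with $4p$ in place of $2p$. Hence $n(A)\asymp A^\alpha$. For a matched pair of $\kappa$-ramps of height $\zeta\ge\kappa$ we obtain in the same way
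\begin{equation}\label{meanY}
\mathbb EY=\zeta+4p\int_1^\kappa\frac{\zeta-s}{s^2}\,n(s)\,ds\asymp\zeta\kappa^{\alpha-1}.
\end{equation}

Now return to the flow. A level $h$ is \emph{generic} if it is not the value of $H$ at a vertex. In a $\kappa$-cell, let $[y_0,y_1]$ be the intersection of the ranges of $F_1-h$ and $F_2$. The cell is \emph{active} at level $h$ if $y_1-y_0\ge\kappa$. In that case the passages of its two slopes from $y_0$ to $y_1$ form a matched pair of $\kappa$-ramps. Their main line is the \emph{crossing} of the cell.

\begin{lemma}\label{chains}
Let $h$ be generic.
\begin{enumerate}
\item[(a)] The set $\{H=h\}$ meets either no side or exactly two sides of a $\kappa$-cell. Thus the cells that it meets form disjoint \emph{chains}, in which consecutive cells share such a side.
\item[(b)] An inactive cell of a chain belongs to a ring of four cells around a vertex $V$, at which $H$ has a local extremum with $|H(V)-h|<\kappa$.
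\item[(c)] In an active cell, the crossing is the only arc of $\{H=h\}$ that joins these two sides. The crossings of consecutive cells have a common endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
On each side, $H$ lies between its values at the endpoints. The maximum and the minimum of $H$ over the cell are attained at opposite corners. So the sign of $H-h$ at the corners changes zero or two times around the cell, which proves (a).

If a cell of a chain is inactive, then $h$ is within $\kappa$ of the value at one of these two corners. All four slopes adjacent to that corner have height at least $\kappa$. Hence the level meets all four sides issuing from it, which proves (b).

For (c), reflect so that both slopes ascend, and let $V_*$ be the point whose coordinates are the first visits of $F_1-h$ and $F_2$ to $y_1$. Join the corner where $H$ is largest to $V_*$, first along the bottom side and then vertically. Join $V_*$ to the opposite corner, first horizontally and then along the left side. A slope never descends by $\kappa$, and $y_1-y_0\ge\kappa$. Therefore $V_*$ is the only point of this path where $H=h$. Any level arc joining the two sides meets the path, so it contains $V_*$ and coincides with the crossing.

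At the upper end of a crossing, one slope is at its top and the other is at its first visit to the matching height. At the lower end, one slope is at its bottom and the other is at its last visit to the matching height. These descriptions depend only on the side, so they agree in consecutive cells.
\end{proof}

Let $c$ be an active $\kappa$-cell and $\kappa'<\kappa$. By (b), a chain of $\kappa'$-cells in $c$ that joins the two sides consists of active cells. By (c), there is exactly one such chain. We denote it by $\pi_{\kappa'}(c,h)$. It depends only on the signs of $H-h$ at the $\kappa'$-vertices in $c$.

\begin{lemma}\label{length}
For a matched pair of ramps of height $A\ge1$ we have $Y\approx A^\alpha$.
\end{lemma}

\begin{proof}
Summing over the $1$-cells gives $A\le Y\le T_1T_2$, where $T_1,T_2$ are the two durations. Fix a small $\delta>0$, and let $Y_\kappa$ be the value of $Y$ after pruning at $\kappa$. Put $\kappa_0=\max(1,AR^{-\delta})$. By scaling and Lemma~\ref{reg}(a), $\kappa_0\le Y_{\kappa_0}\prec\kappa_0R^{4\delta}$. We go from $\kappa_0$ down to $1$ in a bounded number of steps $\kappa\to\kappa/\Lambda$, with $\Lambda\le R^{\delta^2}$. Since $\delta$ is arbitrary, it suffices to show that w.o.p.\ $Y_{\kappa/\Lambda}\asymp\Lambda^{\alpha-1}Y_\kappa$ at each step.

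Condition on the ramps pruned at $\kappa$. The main line is the concatenation of the crossings of $\mathcal N$ active $\kappa$-cells, including the two at its ends. Write $Y_{\kappa/\Lambda}=\sum_cX_c$ accordingly. By \eqref{meanY} and scaling, the conditional mean of this sum is $\asymp\Lambda^{\alpha-1}Y_\kappa$, and $Y_\kappa\ge\mathcal N\kappa$. The bound by a product of durations gives $\|X_c\|_q\prec\kappa\Lambda^3$ for the conditional norms.

The main line visits every column of cells, so $\mathcal N\succ(A/\kappa)^\sigma$ by Lemma~\ref{reg}(a),(b). By Lemma~\ref{reg}(b),(c), the largest number $\mathfrak d$ of its cells in one row or column satisfies $\mathfrak d\prec A/\kappa$. Split the cells into at most $2\mathfrak d$ classes, so that no two cells of a class share a row or a column. Within a class the $X_c$ are conditionally independent. The Marcinkiewicz--Zygmund inequality shows that the sum deviates from its conditional mean by
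\[
\prec\sqrt{\mathcal N\mathfrak d}\;\kappa\Lambda^3\prec\mathcal N\kappa\,R^{-\delta(\sigma-1)/2+3\delta^2}.
\]
This is negligible if $\delta<(\sigma-1)/7$.
\end{proof}

\begin{lemma}\label{alllevels}
Let $\delta>0$ and $R^\delta\le\Lambda\le\kappa$. Then $|\pi_{\kappa/\Lambda}(c,h)|\succ\Lambda^\alpha$, simultaneously for all $\kappa$-cells $c$ and all generic levels $h$ at which $c$ is active.
\end{lemma}

\begin{proof}
Let $0<\eta<\delta$, $\kappa_1=\kappa R^{-\eta}$ and $\kappa'=\kappa/\Lambda$. Condition on the profiles pruned at $\kappa_1$. For each $\kappa_1$-cell $c_1$, choose polynomially many almost surely generic levels $h'$ that are $\frac12\kappa\Lambda^{-6}$-dense in the interval where $c_1$ is active. At level $h'$ the crossing of $c_1$ begins with the main line of two ramps of height $\kappa_1$. After pruning at $\kappa'$, this line has length $\succ\kappa'(\kappa_1/\kappa')^\alpha$ by Lemma~\ref{length}. Each $\kappa'$-cell accounts for $\prec\kappa'$ of it. So $|\pi_{\kappa'}(c_1,h')|\succ(\Lambda R^{-\eta})^\alpha$ for all these $c_1$ and $h'$.

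Now take any $c$ and $h$. Since $F_1$ varies by at least $\kappa$ along the crossing, $\pi_{\kappa_1}(c,h)$ has $\succ R^\eta$ cells. By Lemma~\ref{reg}(d), one of them, $c_1$, contains no $\kappa'$-vertex where $|H-h|\le\frac12\kappa\Lambda^{-6}$. For the nearest level $h'$ we then have $\pi_{\kappa'}(c_1,h')=\pi_{\kappa'}(c_1,h)\subset\pi_{\kappa'}(c,h)$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
\emph{Part (a).} The H\"older bound is in Lemma~\ref{reg}(b). Let $P\in\cD_L$ with $L\ge M$. Fix a large integer $n$ and put $\Lambda=M^{\gamma/n}$ and $\kappa_k=L^\gamma\Lambda^{-k}$. We refer to $\kappa_k$-cells as cells of stage $k$. For a cell $c$ of stage $k$ we write $\pi(c,h)=\pi_{\kappa_{k+1}}(c,h)$.

There are $\prec\Lambda^4$ cells of stage $1$ that meet $2P$. For such a cell, put $\rho_h(c)=1$ if it is active at level $h$. Continue recursively by
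\[
\rho_h(c')=\rho_h(c)/|\pi(c,h)|\qquad\text{for }c'\in\pi(c,h),
\]
and let $\rho_h$ vanish on all other cells. At stage $n$ put $\rho(c)=\sup_h\rho_h(c)$, the supremum being over generic levels. By Lemma~\ref{alllevels}, $\max\rho\prec\Lambda^{-\alpha(n-1)}$.

To bound $\sum\rho$, we attach to each cell a collection $\mathcal I(c)$ of intervals of levels, on each of which $\rho_h(c)$ has a constant value $\rho_I(c)$. At stage $1$ it consists of the interval where $c$ is active. For a cell $c'\subset c$ of the next stage, cut the intervals of $\mathcal I(c)$ at the values of $H$ at all vertices of that stage in $c$. Put
\[
Z_k=\sum_{c\text{ of stage }k}\ \sum_{I\in\mathcal I(c)}\rho_I(c).
\]
The same sum with an extra factor $|I|$ does not depend on $k$, and is therefore $\prec\Lambda^4\kappa_1$. By Lemma~\ref{reg}(d), an interval $I$ at stage $k$ is cut into $\prec1+|I|\Lambda^6/\kappa_k$ pieces. Hence $Z_{k+1}\prec Z_k+\Lambda^{k+9}$, and $Z_n\prec\Lambda^{n+8}$. It follows that
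\[
\sum_c\rho(c)^2\le Z_n\max\rho\prec\Lambda^{11-(\alpha-1)n}=M^{11\gamma/n-\theta}.
\]
Give each square of $\cD_{L/M}$ the total weight of the cells of stage $n$ that it meets. These cells have sides $\approx L/M$, so the same bound holds for the squares. For large $n$ it is below $M^{-\vartheta}$.

Consider a path as in the definition of regularity. There is a generic $h$ such that $|H-h|\le L^\gamma M^{-8}$ along it. Call a vertex of stage $n$ bad if it satisfies the same inequality. By Lemma~\ref{reg}(d), with $\kappa_0$ and $\Lambda^n$ in place of $\kappa$ and $\Lambda$, the number of bad vertices in $3P$ is $\prec1$. Cells of stage $1$ have diameter $\prec L\Lambda^{-\sigma}$. So the path has a piece of diameter $\succ L$ that meets no cell of stage $1$ containing a bad vertex.

At every stage this piece can touch only sides that meet $\{H=h\}$, so it moves along a chain. It is too long to stay in a ring of four cells. Thus it traverses an active cell $c$ of stage $1$ from side to side. It then traverses every cell of $\pi(c,h)$, and so on down to stage $n$. The cells reached in this way have total $\rho_h$-weight one.

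\emph{Part (b).} Let $V$ be a $\kappa$-vertex at which $F_1$ has a minimum and $F_2$ has a maximum, and let $0<s<\kappa$. In each of the four cells around $V$, match the lowest passage of height $s$ of the $F_1$-slope with the highest passage of height $s$ of the $F_2$-slope. The four main lines form a closed curve at level $H(V)+s$ that surrounds $V$. Let $U_s$ be its interior and put
\[
\phi_V=\frac2\kappa\int_{\kappa/2}^\kappa\mathbf 1_{U_s}\,ds .
\]
If $\partial U_s$ separates $x$ from $y$, then $H$ takes the value $H(V)+s$ on the segment $[x,y]$. Thus $|\phi_V(x)-\phi_V(y)|\le\frac2\kappa\osc_{[x,y]}H$. It follows that $|\nabla\phi_V|\le C/\kappa$ and $v\cdot\nabla\phi_V=0$ almost everywhere. Lemma~\ref{length} and the moment bounds for $T_1T_2$ give $\|Y\|_q\le R^\eta\kappa^\alpha$ for each of these lines, for all $q$ and $\eta>0$ and large $R$. By Minkowski's inequality,
\begin{equation}\label{phiV}
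\int|\nabla\phi_V|^2\le\frac C{\kappa^2}\int_{\kappa/2}^\kappa|\partial U_s|\,ds\prec\kappa^{\alpha-1}.
\end{equation}

Call a point of a $\kappa$-slope \emph{low} if it is in the lowest passage of height $\kappa/4$, and \emph{high} if it is in the highest one. If $x_1$ is low for $F_1$ and $x_2$ is high for $F_2$, then $\phi_V(x)=1$ for the adjacent vertex $V$. Indeed, $H\le H(V)+\kappa/2$ on the product of the two passages.

We claim that there is $c>0$, depending only on $p$, with the following property. For $\kappa\ge4$ and every $\eta>0$, w.o.p.\ the low points and the high points each have density at least $c$ in every interval of length $R^\eta\kappa^\sigma$. To see this, condition on the profile pruned at $2\kappa$. A $2\kappa$-slope of height $\zeta$ has mean duration $\asymp\zeta\kappa^{\sigma-1}$, as in \eqref{meanY}. On average its spine carries $\asymp\zeta/\kappa$ dips of depth between $\kappa$ and $2\kappa$. The first half of each such dip contains a low and a high passage, of mean duration $\asymp\kappa^\sigma$. The slopes are independent, and their durations have norms $\prec\kappa^\sigma$. The claim now follows from the Marcinkiewicz--Zygmund inequality, applied to all runs of at least $R^{\eta/2}$ consecutive slopes.

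Fix a large integer $J$. Let $\kappa_j^\sigma=R^{1-j\delta/J}$, and let $\ell_j\asymp R^{1-(j+1/2)\delta/J}$ be a power of two. Let $\phi$ be the maximum of $\phi_V$ over $1\le j\le J$ and over all $\kappa_j$-vertices $V$ as above whose four cells lie in $D_R$. There are $\prec R^{2\delta}$ such vertices, so \eqref{phiV} gives $\int|\nabla\phi|^2\prec R^{\theta+2\delta}$.

Low and high passages at scale $\kappa_j$ are much longer than $\ell_j$. So in each square of $\cD_{\ell_{j-1}}$, a proportion at least $c^2/2$ of the squares of $\cD_{\ell_j}$ is covered by products of such passages. Apart from a strip of area $o(R^2)$ along $\partial D_R$, the set $\{\phi<1\}$ thus occupies a proportion at most $(1-c^2/2)^J$ of $D_R$. It remains to take $J$ large.
\end{proof}

\section{The oscillation estimate}\label{secosc}

This section is deterministic. The function $H$ is arbitrary and $\gamma\in(0,1)$. Fix a dyadic number $\lambda\le1$. A pair $(u,w)$ of continuous functions on a square is \emph{admissible} if $u$ obeys the weak maximum and minimum principles on every open subset. Put $a(P)=\osc_Pu$. For $q\in\cD_\lambda$ with center $x_q$, put $b(q)=\osc_q(w-H(x_q)u)$. Define
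\[
\cE(U)=\sum_{q\in\cD_\lambda,\ q\subset U}\big(\lambda\,a(q)^2+\lambda^{-1}b(q)^2\big),\qquad\res(P)=\sup\frac{a(P)^2}{\cE(3P)},
\]
where the supremum is over admissible pairs on $3P$ and $P$ is dyadic of side at least $\lambda$. In the application $u$ is a solution, $w$ is its conjugate, and $\cE$ is bounded by the dissipation. Thus $\res(P)$ is a resistance.

We always have
\begin{equation}\label{trivial}
\res(P)\le12/\lambda .
\end{equation}
Indeed, if $P$ has side $L$, then $3P\setminus P$ consists of $L/\lambda$ rings of at most $12L/\lambda$ squares $q$. On each ring $\sum a(q)\ge a(P)$ by the maximum principle, and Cauchy--Schwarz gives \eqref{trivial}.

\begin{theorem}\label{osc}
Let $0<\beta<\min(\vartheta,2\gamma)$. There are $k$ and $M_0$, depending only on $\gamma,\beta,\vartheta$, with the following property. If $M\ge M_0$, $Q\in\cD_\ell$ with $\ell\ge\lambda$, and all dyadic squares $P$ with $3P\subset3Q$ are $(M,\vartheta)$-regular, then
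\[
\res(Q)\le M^k\big(\ell^{-\gamma}+\lambda^{-1}\ell^{-\beta}\big).
\]
\end{theorem}

The theorem reduces to a statement about a single square that is worse than all the smaller ones.

\begin{lemma}\label{step}
There are $k_0$ and $M_0$, depending only on $\gamma,\beta,\vartheta$, such that the following holds for $M\ge M_0$. Let $P\in\cD_L$ be $(M,\vartheta)$-regular, with $L\ge M^{k_0}$. Suppose that $\res(P')\le(L/\ell')^\beta\res(P)$ whenever $P'\in\cD_{\ell'}$, $\ell'\ge\lambda$ and $3P'\subset3P$. Then $\res(P)\le M^{k_0}L^{-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{osc}]
Among the dyadic squares $P$ of side $L\ge\lambda$ with $3P\subset3Q$, take one that maximizes $L^\beta\res(P)$. If $L<M^{k_0}$, then $L^\beta\res(P)\le12M^{2k_0}/\lambda$ by \eqref{trivial}. Otherwise Lemma~\ref{step} applies and gives $L^\beta\res(P)\le M^{k_0}(1+\ell^{\beta-\gamma})$. Since $\ell^\beta\res(Q)\le L^\beta\res(P)$, the theorem follows.
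\end{proof}

To prove Lemma~\ref{step}, we need to know that $dw$ is close to $H\,du$ along a typical circle. For an arc $\Sigma$, let $\omega(\Sigma)=\sup_{x\in\Sigma}\osc_\Sigma(w-H(x)u)$.

\begin{lemma}\label{young}
Let $\cA=\{r\le|x-x_0|\le2r\}$, and let $\lambda\le s\le r$ with $s$ dyadic. Suppose that $|H(x)-H(y)|\le M|x-y|^\gamma$ on the squares of $\cD_s$ that meet $\cA$. Put
\[
S(s)=\Big(\sum_{q\in\cD_\lambda}b(q)^2\Big)^{1/2}+M\sum_{\lambda\le s'\le s}s'^{\,\gamma}\Big(\sum_{P\in\cD_{s'}}a(P)^2\Big)^{1/2},
\]
where $s'$ is dyadic and only squares meeting $\cA$ are counted. There is a circle in $\cA$ centered at $x_0$ on which any $N$ non-overlapping arcs $\Sigma_j$ of length at most $s$ satisfy
\[
\sum_j\omega(\Sigma_j)\le C\big(S(s)+NS(\lambda)\big).
\]
\end{lemma}

\begin{proof}
An arc of length at most $\lambda$ has $\omega\le\sum(b(q)+CM\lambda^\gamma a(q))\le CS(\lambda)$, the sum being over the squares that it meets. If an arc $\Sigma$ of length at most $s'$ has halves $\Sigma'$ and $\Sigma''$, then
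\[
\omega(\Sigma)\le\omega(\Sigma')+\omega(\Sigma'')+Ms'^{\,\gamma}\big(\osc_{\Sigma'}u+\osc_{\Sigma''}u\big).
\]
Bisect the arcs longer than $\lambda$ until all their pieces have length at most $\lambda$. The pieces with length in $(s'/2,s']$ do not overlap, so a square of $\cD_{s'}$ meets boundedly many of them. Thus the arcs longer than $\lambda$ contribute at most
\[
C\sum_qb(q)+CM\sum_{\lambda\le s'\le s}s'^{\,\gamma}\sum_{P\in\cD_{s'}}a(P),
\]
where only squares meeting the circle are counted. Average this over the radius. There are $O(r^2/s'^2)$ squares of side $s'$ meeting $\cA$, and each is met by a proportion $O(s'/r)$ of the circles. By Cauchy--Schwarz the average is at most $CS(s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
Suppose that $\res(P)>M^{k_0}L^{-\gamma}$. Take an admissible pair with $\min_Pu=0$, $\max_Pu=1$ and $\cE(3P)\le2/\res(P)$. Divide lengths by $L$ and divide $H$ and $w$ by $L^\gamma$, keeping the same notation. Now $P$ has side one and the squares $q$ have side $\lambda'=\lambda/L$. The hypothesis and the definition of $\cE$ give, for dyadic $s\in[\lambda',1/4]$,
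\begin{equation}\label{apriori}
\sum_{P'\in\cD_s,\ P'\subset2P}a(P')^2\le18s^{-\beta},\qquad\sum_qa(q)b(q)\le M^{-k_0},\qquad\sum_qb(q)^2\le2L^{-\gamma}.
\end{equation}
With $\mu=\gamma-\beta/2>0$, we thus have $S(s)\le C(L^{-\gamma/2}+Ms^\mu)$ for annuli well inside $2P$.

Put $\eta=M^{-9}$. Choose, in this order, a negative power $r$ of $M$, an even power $N$ of $M$, and $k_0$, so that
\begin{gather*}
M(3r)^\gamma\le\eta,\qquad r^{-2}\big(N^{-1/2}+MN^{-\mu/2}\big)\le M^{-10},\\
M^{k_0}\ge NM^{10},\qquad r^{-2}N\big(L^{-\gamma/2}+ML^{-\mu}\big)\le M^{-10}\quad\text{for }L\ge M^{k_0}.
\end{gather*}

\emph{Step 1: level lines of $u$.} Let $x^0,x^1\in P$ be points where $u=0$ and $u=1$. We use the relative topology of $2P$. For $0<t<1$, let $K_t$ be the component of $\{u\le t\}$ that contains $x^0$. Let $\Omega_t$ be the component of $2P\setminus K_t$ that contains $x^1$, and let $\Gamma_t$ be its boundary.

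Then $u=t$ on $\Gamma_t$, and $\overline\Omega_{t'}\subset\Omega_t$ for $t<t'$. The set $\Gamma_t$ is connected, because both $\overline\Omega_t$ and $2P\setminus\Omega_t$ are connected and a square is unicoherent. It meets $P$, since it separates $x^0$ from $x^1$. By the maximum and minimum principles both $K_t$ and $\Omega_t$ reach the perimeter of $2P$, so $\Gamma_t$ does too.

Since $u$ is constant on $\Gamma_t$ and $\Gamma_t$ is connected,
\[
\osc_{\Gamma_t}w\le\chi(t):=\sum_qb(q)\,\mathbf 1_{\{t\in u(q)\}}.
\]
By \eqref{apriori}, $\int\chi\le M^{-k_0}$. We can therefore choose $t_j=t_0+j/N\in(0,1)$, $0\le j<N$, with $\sum_j\chi(t_j)\le NM^{-k_0}$. Write $\Gamma_j$ and $\Omega_j$ for the corresponding sets, and let $w_j$ be one of the values of $w$ on $\Gamma_j$.

\emph{Step 2: most level lines follow streamlines.} For each $Q\in\cD_r$ contained in $\frac32P$, take the circle given by Lemma~\ref{young}, with $x_0$ the center of $Q$ and $s=N^{-1/2}$. Since the sets $\Omega_j$ are nested, the indices $j$ for which $\Gamma_j$ meets $Q$ form an interval.

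If $j$ and $j+1$ are both in this interval, then $\Gamma_j$ and $\Gamma_{j+1}$ both meet the circle. Let $\Sigma_j(Q)$ be a minimal arc joining them. Its interior lies in $\Omega_j\setminus\overline\Omega_{j+1}$, so these arcs do not overlap. Discard the index $j$ if one of the following occurs:
\begin{enumerate}
\item[(i)] $\chi(t_j)$ or $\chi(t_{j+1})$ exceeds $\eta/N$;
\item[(ii)] $j$ is the last index of the interval of some $Q$;
\item[(iii)] some $\Sigma_j(Q)$ is longer than $N^{-1/2}$;
\item[(iv)] some $\Sigma_j(Q)$ of length at most $N^{-1/2}$ has $\omega(\Sigma_j(Q))>\eta/N$.
\end{enumerate}
The first three conditions remove at most $2N^2M^{-k_0}/\eta$, $3r^{-2}$ and $Cr^{-1}N^{1/2}$ indices, respectively. By Lemma~\ref{young}, the sum of $\omega$ over all the short arcs is at most
\[
Cr^{-2}\big(S(N^{-1/2})+NS(\lambda')\big)\le CM^{-10},
\]
so (iv) removes at most $CN/M$ indices. For large $M$ at least $N/2$ indices remain.

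Let $j$ be one of them, and let $Q$ meet $\Gamma_j$. Along $\Sigma_j(Q)$ the function $u$ increases by $1/N$, while $w$ increases by $w_{j+1}-w_j$ up to an error $2\eta/N$. Hence $|H-N(w_{j+1}-w_j)|\le3\eta$ on this arc. By the choice of $r$, the same holds on $Q$ with $4\eta$. The union of these squares $Q$ contains a path from $P$ to the perimeter of $\frac32P$. Along this path $H$ oscillates by at most $8\eta\le M^{-8}$.

\emph{Step 3: the contradiction.} By regularity, each of these paths meets squares $P'\in\cD_{1/M}$ of total weight at least one. If the $j$th path meets $P'$, then $\Gamma_j$ meets $3P'$, so $t_j\in u(3P')$. Summing over $j$ and using Cauchy--Schwarz and \eqref{apriori}, we get
\[
\frac N2\le\sum_{P'\cap\frac32P\ne\emptyset}\rho(P')\big(N\osc_{3P'}u+1\big)\le CM^{-\vartheta/2}\big(NM^{\beta/2}+M\big).
\]
Since $\beta<\vartheta$ and $N\ge M$, this is false for large $M$.
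\end{proof}

\section{Proofs of the main results}\label{secproofs}

\noindent{\it Proof of Theorem~\ref{main}.}
Fix $\eta>0$, which will be taken small at the end. Let $\lambda$ be the dyadic number in $(\eps/2,\eps]$, and put
\[
\Theta(\ell)=\ell^{-\gamma}+\eps^{-1}\ell^{-\theta}.
\]
The denominator in \eqref{mainbound} is $\eps R^2\Theta(R)$.

Apply Theorems~\ref{geom} and~\ref{osc} with $\beta<\vartheta$ close to $\theta$, with $N_0$ large, and with $M$ a sufficiently small power of $R$. This is allowed by \eqref{roots}. The events in Theorem~\ref{geom} do not depend on $\eps$, and the events used in its proof for $\lceil R\rceil$ serve for $R$ as well. By the Borel--Cantelli lemma, almost surely, for all large $R$ and all $\eps\in(0,1]$, the conclusions of Theorem~\ref{geom} hold with $M\le R^\eta$, and
\begin{equation}\label{resbound}
\res(P)\le R^\eta\Theta(\ell)\qquad\text{for all }P\in\cD_\ell\text{ in the window},\quad\lambda\le\ell\le R^2 .
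\end{equation}
Below, constants $C$ that multiply $\eta$ in an exponent do not depend on $\eta$.

\emph{The Green function.} Let $B$ be a disc centered at $x$, of radius comparable to $R$. Let $G$ solve
\[
-\frac\eps2\Delta G+v\cdot\nabla G=\delta_x\ \text{ in }B,\qquad G|_{\partial B}=0 .
\]
The mean exit time of $X^{x,\eps}$ from $B$ is $\eps\int G$. Testing the equation with truncations of $G$ and using incompressibility gives
\begin{equation}\label{energy}
\frac\eps2\int_{\{t<G<t'\}}|\nabla G|^2=t'-t\qquad(0\le t<t').
\end{equation}
The equation also says that $\nabla w=H\nabla G-\frac\eps2\nabla^\perp G$ defines a function $w$ locally away from $x$, with period $\pm1$ around $x$. The pair $(G,w)$ is admissible on squares in $B$ that avoid $x$.

After rescaling by $\lambda$ the drift is bounded. The interior gradient estimate and $|\nabla H|\le\sqrt2$ therefore give $\lambda a(q)^2+\lambda^{-1}b(q)^2\le C\eps\int_{3q}|\nabla G|^2$. By \eqref{energy},
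\begin{equation}\label{Eosc}
\cE(U)\le C\osc_{U^+}G
\end{equation}
whenever the $2$-neighborhood $U^+$ of $U$ lies in $B\setminus\{x\}$.

Write $\cA(\ell,\ell')=\{y:\ell\le|y-x|\le\ell'\}$, and let $\ell$ be at most a tenth of the radius of $B$. We claim that
\begin{equation}\label{oscG}
\osc_{\cA(\ell/2,3\ell)}G\le C/\eps,\qquad\text{and}\qquad\osc_{\cA(\ell,2\ell)}G\le R^{2\eta}\Theta(\ell)\quad\text{if }\ell\ge R^\eta .
\end{equation}
Let $t$ and $t'$ be the minimum and the maximum of $G$ on $\cA(\ell/2,3\ell)$. By the maximum principle, $\{G\ge t'\}$ joins this annulus to $x$, and $\{G\le t\}$ joins it to $\partial B$. Two planar continua of diameter at least $\ell/2$ at distance at most $6\ell$ have conformal capacity bounded below. So the integral in \eqref{energy} is at least $c(t'-t)^2$, which gives the first bound.

For the second, fix $n$ and let $o_i$ be the oscillation of $G$ on $\cA(\ell-i\ell/2n,\,2\ell+i\ell/n)$, $0\le i\le n$. Cover the $i$th annulus by dyadic squares whose side is a small multiple of $\ell/n$. Then \eqref{resbound} and \eqref{Eosc} give $o_i^2\le C_nR^\eta\Theta(\ell)\,o_{i+1}$. Also $o_n\le C/\eps\le C\ell\,\Theta(\ell)$. Iterating, we find $o_0\le C_nR^\eta\ell^{2^{-n}}\Theta(\ell)$, and we take $n$ large.

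\emph{Upper bound.} Let $B'\supset D_R$ be a disc centered at $x$ of radius $CR$, and let $B$ be ten times larger. By the maximum principle, the Green function of $B'$ is at most $G-\min_{\partial B'}G$. At a point $y$ this is bounded by the sum of the oscillations of $G$ over the dyadic annuli between $y$ and $\partial B'$. By \eqref{oscG},
\[
\E\tau^{x,\eps,R}\le C\eps\sum_{\ell\le CR}\ell^2\osc_{\cA(\ell,2\ell)}G\le\eps R^{C\eta}R^2\Theta(R),
\]
where $\ell$ is dyadic.

\emph{Lower bound by $R^{2-\theta}$.} Take $\phi$ from Theorem~\ref{geom}(b), with $\eta$ in place of $\delta$. Let $\psi_t(x)=\E[\phi(X_t^{x,\eps});\,\tau^{x,\eps,R}>t]$ and $e=\psi_t-\phi$. Since $v\cdot\nabla\phi=0$,
\[
\frac{d}{dt}\int e^2=-\int|\nabla e|^2-\int\nabla e\cdot\nabla\phi\le\frac14\int|\nabla\phi|^2\le\frac14R^{\theta+3\eta}.
\]
At time $t=R^{2-\theta-4\eta}$ we have $\int e^2\le R^{2-\eta}/4$. Thus $\P(\tau^{x,\eps,R}>t)\ge\psi_t(x)\ge1/2$ outside a set of area at most $\eta R^2+R^{2-\eta}$. At these points $\E\tau^{x,\eps,R}\ge t/2$. This proves the lower bound in \eqref{mainbound} when $\eps\le R^{\gamma-\theta}$.

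\emph{Lower bound by $\eps R^{2-\gamma}$.} Suppose that $\eps\ge R^{\gamma-\theta}$. Then $\theta\ge\gamma$ and
\begin{equation}\label{Theta}
\Theta(\ell)\le2R^{-\gamma}(R/\ell)^\theta\qquad\text{for }\ell\le R .
\end{equation}
Let $B\subset D_R$ have center $x$ and radius $r=\min(\delta,1)R$. Apply Lemma~\ref{young} in $\cA(r/8,r/4)$, with $s$ a dyadic number comparable to $r/1000$ and not exceeding it. Only local increments of $w$ enter that lemma, so its multivaluedness does no harm.

Cut the circle into boundedly many arcs $\Sigma_j$ of length at most $s$, and fix a point $y$ on it. The increments of $w-H(y)G$ over these arcs add up to $\pm1$. The increment over $\Sigma_j$ is at most $\omega(\Sigma_j)+CMR^\gamma\osc_{\Sigma_j}G$, which sums to at most $CS(s)$. Write $\cE$ for the energy of $\cA(r/10,r/3)$. By \eqref{resbound} and \eqref{Theta},
\[
1\le CS(s)\le C\cE^{1/2}+R^{C\eta}\sum_{s'\le s}s'^{\,\gamma}\big(R^{-\gamma}(R/s')^\theta\,\cE\big)^{1/2}\le R^{C\eta}R^{\gamma/2}\cE^{1/2},
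\]
where we used $\theta<2\gamma$. By \eqref{Eosc}, there is a point at distance at least $r/16$ from $x$ where $G>t:=R^{-\gamma-C\eta}$. The maximum principle joins this point to $x$ by a path on which $G>t$.

By \eqref{Eosc} and \eqref{oscG}, the annulus $\cA(r/64,r/32)$ has energy at most $R^{-\gamma+C\eta}$. For small $\varsigma$, the path meets at least $c/\varsigma$ dyadic squares $P$ of side $\varsigma R$ whose triples are disjoint and lie in this annulus. One of them has $\cE(3P)\le C\varsigma R^{-\gamma+C\eta}$. For this square, \eqref{resbound} and \eqref{Theta} give
\[
(\osc_PG)^2\le\varsigma^{1-\theta}R^{-2\gamma+C\eta}.
\]
Since $\theta<1$, the choice $\varsigma\asymp R^{-C'\eta}$ with $C'$ large makes $\osc_PG\le t/2$. Then $G\ge t/2$ on $P$, and
\[
\E\tau^{x,\eps,R}\ge\eps\int G\ge\eps R^{2-\gamma-C\eta}.
\]
This holds for every $x\in D_R$ at distance at least $\delta R$ from the boundary. Taking $\eta$ small proves the last assertion of the theorem. Applying it with a smaller $\delta$ makes the excluded strip as small in area as required, and completes the proof. \qed

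\medskip
\noindent{\it Proof of Theorem~\ref{pdethm}.}
By the stochastic representation of the solution, $u^{\eps,R}(x)/\E\tau^{x,\eps,R}$ lies between $\min f$ and $\max f$. Theorem~\ref{main} then shows that the limit exists and equals $\max(2-\theta,\,2-\gamma-\nu)$. If $\gamma\ge\gamma_c$, then $\theta\le\gamma$ and the first term is the maximum. Otherwise the two terms exchange roles at $\nu=\theta-\gamma$. For $\nu\le\theta-\gamma$ the last assertion of Theorem~\ref{main} gives locally uniform convergence. \qed

\end{document}
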